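\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\calO}{\mathcal O}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{assum}[theo]{Assumption}
\newtheorem{rmk}[theo]{Remark}

\begin{document}

\title{A short proof of convergence and front asymptotics\\ for the FKPP-type free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hydrodynamic limit of the $N$-BBM is a free boundary problem of FKPP type. Berestycki, Penington and Tough identified the initial conditions attracted to its minimal travelling wave, and located the free boundary up to $o(1)$. We give short proofs of both theorems in their full generality, assuming only the existence theory for the problem. Convergence follows from an inequality for two Brownian motions that do not meet. The front position, including the logarithmic correction, is then read off from one integral identity. Finite and infinite initial mass are treated together, and no result about the FKPP equation at large times is needed.
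\end{abstract}

\tableofcontents

\section{Introduction and main results}

The subject of this article is the free boundary problem
\begin{equation}\label{eq:FBP}
\begin{cases}
\partial_tU=\frac12\Delta U+U,\quad &t>0,\ x>L_t,\\
U(t,x)=1, &t>0,\ x\le L_t,\\
\partial_xU(t,L_t)=0, &t>0,\\
U(t,\cdot)\to U_0 &\text{in }L^1_{\mathrm{loc}}\text{ as }t\to0,
\end{cases}
\end{equation}
in which both $U$ and $L$ are unknown. The probability density $u=-\partial_xU$ describes the large-$N$ limit of the $N$-BBM, a branching Brownian motion whose leftmost particle is removed at each branching event~\cite{DFPS}.

For each $c\ge\sqrt2$ there is a travelling wave solution $U(t,x)=\Pi_c(x-ct)$, $L_t=ct$. Its profile equals $1$ on $(-\infty,0]$. For $x\ge0$,
\begin{equation}\label{eq:waves}
\Pi_{\min}(x):=\Pi_{\sqrt2}(x)=(1+\sqrt2x)e^{-\sqrt2x},
\qquad
\Pi_c(x)=\frac{\lambda'e^{-\lambda x}-\lambda e^{-\lambda'x}}{\lambda'-\lambda}\quad\text{for }c>\sqrt2,
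\end{equation}
where $\lambda<\sqrt2<\lambda'$ are the roots of $\frac12r^2-cr+1=0$. Note that $\Pi_c\to\Pi_{\min}$ pointwise as $c\downarrow\sqrt2$.

\subsection{Main results}

Solutions are understood in the classical sense: $L$ is real-valued and continuous on $(0,\infty)$, and $U:(0,\infty)\times\R\to[0,1]$ is continuous, and is $C^{1,2}$ on $\{x>L_t\}$. All initial conditions in this article satisfy the following assumption.

\begin{assum}\label{assum}
There is a Borel probability measure $u_0$ on $\R$ such that $U_0(x)=u_0((x,\infty))$ for all $x\in\R$.
\end{assum}

The two theorems below are due to Berestycki, Penington and Tough~\cite[Theorems~1.2 and~1.3]{BPT}; our contribution is their proof. The first describes the domain of attraction of $\Pi_{\min}$.

\begin{theo}\label{theo:conv}
Let $(U,L)$ solve~\eqref{eq:FBP}, with $U_0$ as in Assumption~\ref{assum}. The following conditions are equivalent:
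\begin{enumerate}
\item $\limsup_{x\to\infty}\frac1x\log U_0(x)\le-\sqrt2$;
\item $\limsup_{t\to\infty}L_t/t\le\sqrt2$;
\item $\lim_{t\to\infty}L_t/t=\sqrt2$;
\item $U(t,L_t+\cdot)\to\Pi_{\min}$ uniformly on $\R$ as $t\to\infty$.
\end{enumerate}
\end{theo}

The second locates the front. Following~\cite{Bramson,BPT}, we say that $U_0$ has \emph{finite} or \emph{infinite initial mass} according to whether $\int_0^\infty ye^{\sqrt2y}U_0(y)dy$ is finite or infinite. For $t>0$, set
\begin{equation}\label{eq:b}
I(t):=\int_0^\infty ye^{\sqrt2y}U_0(y)e^{-y^2/(2t)}dy
\qquad\text{and}\qquad
b(t):=\tfrac1{\sqrt2}\log(I(t)+1).
\end{equation}
By monotone convergence, $b(t)$ has a finite limit in the first case and tends to infinity in the second.

\begin{theo}\label{theo:pos}
Let $(U,L)$ solve~\eqref{eq:FBP}, with $U_0$ as in Assumption~\ref{assum}.
\begin{enumerate}[(a)]
\item If $U_0$ has finite initial mass, then $L_t-\sqrt2t+\frac3{2\sqrt2}\log t$ has a finite limit as $t\to\infty$.
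\item If $U_0$ has infinite initial mass, then $L_t-\sqrt2t+\frac3{2\sqrt2}\log t\to\infty$ as $t\to\infty$.
\item If, for some $\gamma<1/2$,
\begin{equation}\label{eq:gamma}
U_0(x)\le e^{x^\gamma-\sqrt2x}\quad\text{for all large }x,
\end{equation}
then there is $a=a(U_0)\in\R$ such that
\[
L_t=\sqrt2t-\frac3{2\sqrt2}\log t+b(t)+a+o(1)\quad\text{as }t\to\infty.
\]
When the initial mass is infinite, $a=-\frac1{\sqrt2}\log\sqrt\pi$.
\end{enumerate}
\end{theo}

The further results of~\cite{BPT}, on faster waves, the Brunet--Derrida relation and pushed fronts, are neither used nor reproved here.

The rest of this introduction covers earlier work, notation and the plan of the proof. Section~\ref{sec:basic} contains the basic comparison tools. Section~\ref{sec:conv} deals with the shape of the front and Section~\ref{sec:pos} with its position, and Section~\ref{sec:proofs} assembles the two theorems.

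\subsection{Background and related work}

\subsubsection{The free boundary problem}

Global existence and uniqueness for~\eqref{eq:FBP} are due to Berestycki, Brunet and Penington~\cite{BBP}. Asymptotics for $L_t$ were predicted by Berestycki, Brunet and Derrida~\cite{BBD} from an exact relation between $L$ and the Laplace transform of $U_0$. Berestycki and Tough~\cite{BT} conjectured Theorem~\ref{theo:conv}, and obtained a stretching lemma and convergence from the Heaviside initial condition.

The proof in~\cite{BPT} is the only earlier proof of Theorems~\ref{theo:conv} and~\ref{theo:pos} that we know of. It has two parts. For finite initial mass, it combines Bramson's asymptotics for the FKPP front~\cite{Bramson}, an extension of the estimates of~\cite{BBHR} for a prescribed boundary, the Brunet--Derrida relation, and a bootstrap from $\calO(1)$ to $o(1)$. For infinite initial mass, it builds on the first part and adapts Bramson's analysis of Brownian bridges above curved barriers, including entropic repulsion. The present proof needs none of these ingredients.

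\subsubsection{Crossings of solutions}

Studying a front through its crossings with other solutions goes back to Kolmogorov, Petrovskii and Piskunov~\cite{KPP}, whose argument McKean~\cite{McKean} recast using Brownian motion. Section~\ref{subsec:heaviside} is their argument applied to~\eqref{eq:FBP}. Its conclusions are essentially in~\cite{BT,BPT}, and we include the short proofs. For the FKPP equation, Lau~\cite{Lau} recovered Bramson's criterion for convergence by counting intersections (see the account in~\cite{NRR}), and this is the closest precedent for our route to Theorem~\ref{theo:conv}.

We bound the size of a crossing, rather than the number of crossings. The link between sign changes and paths that do not meet is classical; see Karlin and McGregor~\cite{KM}, and Evans and Williams~\cite{EW} for a probabilistic treatment of zero crossings.

\subsubsection{Integral equations for first passage times}

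A Brownian motion with initial law $u_0$ first hits $L$ at an exponential time of mean one (see~\cite{BT}). First passage densities satisfy Volterra equations~\cite{Durbin,Peskir}, and Buonocore, Nobile and Ricciardi~\cite{BNR} showed that these equations contain free parameters which can be chosen to improve the kernel. Lemma~\ref{lem:identity} is a smoothed equation of this kind. We derive it directly from the PDE, and the smoothing means that no regularity of $L$ beyond continuity is required. For the FKPP equation with compact perturbations of a step, a simple proof of Bramson's asymptotics by different methods is given in~\cite{NRR}.

\subsection{Notation}

Under $\Pm_x$, with expectation $\E_x$, the process $B$ is a Brownian motion from $x$. We write $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$ and $w^\pm=\max(\pm w,0)$. The solution of~\eqref{eq:FBP} with initial condition $\ind_{\{x<0\}}$ is denoted by $(U^H,L^H)$. Constants $C\in(0,\infty)$ do not depend on time and may change from line to line. We will use the Gaussian identity
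\begin{equation}\label{eq:mgf}
e^t\,\E_{\sqrt2t+x}\big[e^{-(\sqrt2-\eps)B_t}\big]=e^{\eps^2t/2-(\sqrt2-\eps)x},
\end{equation}
and the fact that non-increasing $[0,1]$-valued functions which converge pointwise to $\Pi_{\min}$ converge uniformly.

\subsection{Outline of the proof of Theorems~\ref{theo:conv} and~\ref{theo:pos}}

\noindent\textbf{Convergence.} The main implication in Theorem~\ref{theo:conv} is $1\Rightarrow4$. We show that a limiting profile of $U$ crosses no translate of $\Pi_{\min}$, and so is itself such a translate. Crossings in one direction are excluded because no solution is steeper than $U^H$. For the other direction, we compare $U$ with a wave slightly faster than the minimal one. A crossing at time $t$ can be traced back to time $0$ along two Brownian paths, which must keep their order. Since $U_0$ decays faster than the wave, this constraint makes the crossing exponentially small in $t$.

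\medskip

\noindent\textbf{Front position.} Let $h(t)=e^{\sqrt2(L_t-\sqrt2t)}$. We integrate Duhamel's formula against a test function centred at the front. Once the shape of the front is known, this expresses $h(t)$, up to a factor $1+o(1)$, as an explicit term depending on $u_0$ plus an integral over the past of the boundary. For $U^H$ the explicit term vanishes, and the integral is asymptotic to a constant times $t^{-3/2}$. In general the explicit term is close to $\pi^{-1/2}t^{-3/2}I(t)$, up to $\calO(t^{-3/2})$, and it dominates exactly when the initial mass is infinite.

\section{Basic properties}\label{sec:basic}

The following proposition is the only result about~\eqref{eq:FBP} that we quote. It is contained in~\cite[Theorem~1.1, Proposition~1.3 and Section~5]{BBP}, after rescaling space by $\sqrt2$.

\begin{prop}[Existence and uniqueness]\label{prop:exist}
Under Assumption~\ref{assum}, problem~\eqref{eq:FBP} has a unique classical solution. For $t>0$, the function $U(t,\cdot)$ is non-increasing, tends to $0$ at $+\infty$, and equals $1$ exactly on $(-\infty,L_t]$. The derivative $\partial_xU$ is continuous on $(0,\infty)\times\R$. As $t\to0$, $L_t$ tends to $L_0:=\inf\{x:U_0(x)<1\}\in[-\infty,\infty)$.
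\end{prop}

In particular, $U(s+\cdot,\cdot)$ is the solution with initial condition $U(s,\cdot)$, and $L$ is bounded above on bounded intervals.

\subsection{Duhamel's formula and a crossing inequality}

We first write~\eqref{eq:FBP} as an equation on the whole line. An equivalent formula appears in~\cite[Section~4]{BBP}.

\begin{lem}\label{lem:duhamel}
In the sense of distributions on $(0,\infty)\times\R$,
\begin{equation}\label{eq:weak}
\partial_tU=\tfrac12\Delta U+U-\ind_{\{x\le L_t\}}.
\end{equation}
Consequently, for $t>0$ and $x\in\R$,
\begin{equation}\label{eq:duhamel}
U(t,x)=e^t\,\E_x[U_0(B_t)]-\int_0^te^{t-s}\,\Pm_x(B_{t-s}\le L_s)\,ds.
\end{equation}
\end{lem}

\begin{proof}
Let $W=1-U$. Take a smooth convex function $\chi_\eps$ with $\chi_\eps=0$ on $[0,\eps]$ and $\chi_\eps'=1$ on $[2\eps,\infty)$. Then $\chi_\eps(W)$ is $C^{1,2}$ on $(0,\infty)\times\R$, and
\[
(\partial_t-\tfrac12\Delta)\chi_\eps(W)=-\chi_\eps'(W)U-\tfrac12\chi_\eps''(W)(\partial_xW)^2.
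\]
We have $\partial_xW\ge0$ and $\int\chi_\eps''(W)\partial_xW\,dx\le1$. Hence the integral of $\chi_\eps''(W)(\partial_xW)^2$ over a compact set $K$ is at most $C\sup_{K\cap\{W\le2\eps\}}\partial_xW$. This tends to $0$ with $\eps$, because $\partial_xW$ is continuous and vanishes on $\{W=0\}$. In the limit we get $(\partial_t-\frac12\Delta)U=U\ind_{\{x>L_t\}}$, which is~\eqref{eq:weak}. Since $U$ is bounded, Duhamel's formula gives~\eqref{eq:duhamel}.
\end{proof}

Part~(b) of the next lemma is our main tool for Theorem~\ref{theo:conv}.

\begin{lem}[Crossing inequality]\label{lem:cross}
Let $U$ and $V$ be two solutions of~\eqref{eq:FBP}, let $w=U-V$ and $w_0=U_0-V_0$, and let $t>0$.
\begin{enumerate}[(a)]
\item If $w_0\le0$ then $w\le0$. In general, $\|w(t,\cdot)\|_\infty\le e^t\|w_0\|_\infty$.
\item If $B^1$ and $B^2$ are independent Brownian motions started from $x_1<x_2$, then
\[
w^+(t,x_1)\,w^-(t,x_2)\le e^{2t}\,\E\Big[w_0^+(B^1_t)\,w_0^-(B^2_t)\,\ind_{\{B^1_t\le B^2_t\}}\Big].
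\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $f=\ind_{\{U=1\}}-\ind_{\{V=1\}}$ and $w(0,\cdot)=w_0$. By~\eqref{eq:duhamel} and the Markov property,
\[
e^sw(t-s,B_s)-\int_0^se^rf(t-r,B_r)\,dr,\qquad 0\le s\le t,
\]
is a bounded martingale, continuous on $[0,t)$. Stop it at the first $s<t$ with $w(t-s,B_s)\le0$, or at $t$ if there is none. Where $w>0$ we have $V<1$, and so $f\ge0$. Optional stopping therefore gives the following inequality for $w^+$, and exchanging $U$ and $V$ gives it for $w^-$:
\begin{equation}\label{eq:onepath}
w^\pm(t,x)\le e^t\,\E_x\Big[w_0^\pm(B_t)\,\ind_{\{\pm w(t-s,B_s)>0\ \forall s\in[0,t)\}}\Big].
\end{equation}
This proves~(a). For~(b), multiply the bound for $w^+(t,x_1)$, written with $B^1$, by the bound for $w^-(t,x_2)$, written with $B^2$. When both indicators equal $1$, the function $w$ has opposite signs along the two paths. The paths then cannot meet before time $t$, so $B^1_t\le B^2_t$.
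\end{proof}

\subsection{Comparison with the Heaviside solution}\label{subsec:heaviside}

When one of the initial conditions is a step, the right-hand side in Lemma~\ref{lem:cross}(b) vanishes, and we recover a case of the stretching lemma of~\cite{BT}.

\begin{lem}\label{lem:steep}
Let $(U,L)$ be any solution of~\eqref{eq:FBP}.
\begin{enumerate}[(a)]
\item For $t>0$, $z\in\R$ and $x_1<x_2$, if $U(t,x_1)>U^H(t,x_1-z)$ then $U(t,x_2)\ge U^H(t,x_2-z)$.
\item We have $U(t,L_t+\cdot)\ge U^H(t,L^H_t+\cdot)$ for $t>0$, and $L-L^H$ is non-decreasing on $(0,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $V_0=\ind_{\{x<z\}}$, the product $w_0^+(y_1)w_0^-(y_2)$ is zero unless $y_2<z\le y_1$. So~(a) follows from Lemma~\ref{lem:cross}(b). If $z<L_t-L^H_t$, then~(a) applies with $x_1=L_t$ and shows that $U(t,\cdot)\ge U^H(t,\cdot-z)$ on $\R$. By continuity this also holds for $z=L_t-L_t^H$, which is the first claim in~(b). By Lemma~\ref{lem:cross}(a) the inequality persists at times $t'>t$ with the same $z$, and so $L_{t'}\ge L^H_{t'}+L_t-L^H_t$.
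\end{proof}

Comparing $U^H$ with its own time shifts determines its limiting shape.

\begin{prop}\label{prop:H}
The function $L^H$ is convex on $[0,\infty)$. As $t\to\infty$, $L^H_t/t\to\sqrt2$ and $U^H(t,L^H_t+\cdot)\to\Pi_{\min}$ uniformly.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:steep}(b) to $U^H(s+\cdot,\cdot)$ for each $s>0$. First, $U^H(t,L^H_t+\cdot)$ increases with $t$ to a non-increasing function $F:\R\to[0,1]$, equal to $1$ on $(-\infty,0]$. Second, $L^H_{t+s}-L^H_t$ is non-decreasing in $t$, so the continuous function $L^H$ is convex. Comparison with the minimal wave gives $L^H_t\le\sqrt2t$. Hence $c:=\lim_{t\to\infty}L^H_t/t$ exists in $(-\infty,\sqrt2]$, and $L^H_{t+s}-L^H_t\to cs$ for each $s>0$.

It follows that $U^H(t+s,L^H_t+x)\to F(x-cs)$ for almost every $(s,x)\in(0,\infty)\times\R$. Passing to the limit in~\eqref{eq:weak} gives $\frac12F''+cF'+F=\ind_{\{x\le0\}}$ in distributions. Thus $F$ is $C^1$, and on $[0,\infty)$ it solves
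\[
\tfrac12F''+cF'+F=0,\qquad F(0)=1,\quad F'(0)=0.
\]
This solution changes sign if $|c|<\sqrt2$ and is unbounded if $c\le-\sqrt2$. So $c=\sqrt2$ and $F=\Pi_{\min}$.
\end{proof}

Since $L-L^H$ is non-decreasing, we deduce the following.

\begin{cor}\label{cor:lower}
For any solution of~\eqref{eq:FBP}, $\liminf_{t\to\infty}L_t/t\ge\sqrt2$, and $L_t$ is non-decreasing for large $t$.
\end{cor}

\section{Convergence to \texorpdfstring{$\Pi_{\min}$}{the minimal wave}}\label{sec:conv}

We first prove convergence in a frame attached to a level set of $U$, and then pass to the frame of the free boundary.

\begin{prop}\label{prop:shape}
Suppose that $\limsup_{x\to\infty}\frac1x\log U_0(x)\le-\sqrt2$. For $t>0$, choose $\ell_t$ such that $U(t,\ell_t+1)=\Pi_{\min}(1)$. Then $U(t,\ell_t+\cdot)\to\Pi_{\min}$ uniformly as $t\to\infty$.
\end{prop}

\begin{proof}
By Helly's selection theorem, it is enough to show that if $U(t,\ell_t+\cdot)\to F$ pointwise along a sequence $t\to\infty$, then $F=\Pi_{\min}$. We claim that
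\begin{equation}\label{eq:nocross}
\text{for each }z\in\R,\text{ the function }D_z:=F-\Pi_{\min}(\cdot-z)\text{ does not take both signs.}
\end{equation}
This suffices. Indeed, $F(1)=\Pi_{\min}(1)$, so for $z>0$ we have $D_z(1)<0<D_{-z}(1)$. Then~\eqref{eq:nocross} gives $\Pi_{\min}(\cdot+z)\le F\le\Pi_{\min}(\cdot-z)$, and we let $z\downarrow0$.

To prove the claim, fix $z\in\R$ and $x_1<x_2$. Lemma~\ref{lem:steep}(a), with the shift $\ell_t+z-L^H_t$, and Proposition~\ref{prop:H} rule out $D_z(x_1)>0>D_z(x_2)$. It remains to rule out $D_z(x_1)<0<D_z(x_2)$.

Fix $\eps\in(0,\sqrt2/3)$. Let $c>\sqrt2$ be the speed for which $\lambda=\sqrt2-3\eps$ in~\eqref{eq:waves}, so that $\lambda(c-\sqrt2)=\frac12(\sqrt2-\lambda)^2=\frac92\eps^2$. Write $\ell_t=\sqrt2t+d_t$. Since $\ell_t+1>L_t$, Corollary~\ref{cor:lower} gives $\liminf_{t\to\infty}d_t/t\ge0$. For a given $t$, consider the travelling wave
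\[
V(s,x)=\Pi_c\big(x-\ell_t-z+c(t-s)\big).
\]
By~\eqref{eq:waves} and the hypothesis on $U_0$, for all $y\in\R$,
\[
V_0(y)\le Ce^{\lambda d_t-\frac92\eps^2t}e^{-(\sqrt2-3\eps)y}
\qquad\text{and}\qquad
U_0(y)\le Ce^{-(\sqrt2-\eps)y}.
\]
Let $w=V-U$. If $y_1\le y_2$, then $3y_1+y_2\le2y_1+2y_2$, and so
\[
w_0^+(y_1)\,w_0^-(y_2)\le V_0(y_1)U_0(y_2)\le Ce^{\lambda d_t-\frac92\eps^2t}\,e^{-(\sqrt2-2\eps)y_1}\,e^{-(\sqrt2-2\eps)y_2}.
\]
Lemma~\ref{lem:cross}(b) and~\eqref{eq:mgf} now give
\begin{equation}\label{eq:key}
w^+(t,\ell_t+x_1)\,w^-(t,\ell_t+x_2)
\le Ce^{\lambda d_t-\frac92\eps^2t}\Big(e^{2\eps^2t-(\sqrt2-2\eps)d_t}\Big)^2
=Ce^{-\frac12\eps^2t-(\sqrt2-\eps)d_t}.
\end{equation}
The right-hand side tends to $0$ as $t\to\infty$. Taking the limit along our sequence,
\[
\big(\Pi_c(x_1-z)-F(x_1)\big)^+\,\big(F(x_2)-\Pi_c(x_2-z)\big)^+=0.
\]
Finally let $\eps\downarrow0$, so that $\Pi_c\to\Pi_{\min}$. We obtain $D_z^-(x_1)D_z^+(x_2)=0$, which proves~\eqref{eq:nocross}.
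\end{proof}

\begin{rmk}
Without the constraint $y_1\le y_2$, the same computation would give $+\frac12\eps^2t$ in place of $-\frac12\eps^2t$ in~\eqref{eq:key}. The decay comes entirely from the order of the two paths.
\end{rmk}

The source term in~\eqref{eq:weak} records the position of the boundary, so convergence of $U$ forces convergence of $L$. The next lemma plays the role of~\cite[Lemma~5.6]{BPT}.

\begin{lem}\label{lem:centre}
Suppose that $U(t,\ell_t+\cdot)\to\Pi_{\min}$ uniformly as $t\to\infty$, for some $(\ell_t)_{t>0}$. Then $L_{t+s}-\ell_t\to\sqrt2s$ for each $s>0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cross}(a), $U(t+s,\ell_t+x)\to\Pi_{\min}(x-\sqrt2s)$ for all $s>0$ and $x\in\R$. Applying~\eqref{eq:weak} to both sides, we find that
\begin{equation}\label{eq:indicators}
\ind_{\{x\le L_{t+s}-\ell_t\}}\to\ind_{\{x\le\sqrt2s\}}\quad\text{as distributions in }(s,x)\in(0,\infty)\times\R.
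\end{equation}
Fix $0<\eps<s$, and recall from Corollary~\ref{cor:lower} that $L$ is eventually non-decreasing. Suppose that $L_{t+s}-\ell_t\ge\sqrt2s+3\eps$ for arbitrarily large $t$. For these $t$, the left-hand side of~\eqref{eq:indicators} equals $1$ on the rectangle $(s,s+\eps)\times(\sqrt2s+2\eps,\sqrt2s+3\eps)$, where the right-hand side equals $0$. This is a contradiction. In the same way, the rectangle $(s-\eps,s)\times(\sqrt2s-3\eps,\sqrt2s-2\eps)$ shows that $L_{t+s}-\ell_t>\sqrt2s-3\eps$ for large $t$.
\end{proof}

These two results are all that is needed for Theorem~\ref{theo:conv}, whose proof in Section~\ref{sec:proofs} can be read at this point.

\section{Position of the front}\label{sec:pos}

From now on we use the notation
\[
g(t):=L_t-\sqrt2t,\qquad h(t):=e^{\sqrt2g(t)},\qquad Z(t):=(t+1)^{3/2}h(t),\qquad \nu(dy):=e^{\sqrt2y}u_0(dy),
\]
and we abbreviate $T:=t+1$. Theorem~\ref{theo:pos} is a statement about $Z$, because
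\begin{equation}\label{eq:LZ}
L_t-\sqrt2t+\tfrac3{2\sqrt2}\log t=\tfrac1{\sqrt2}\log Z(t)+o(1)\quad\text{as }t\to\infty.
\end{equation}

\subsection{An integral identity for the boundary}

\begin{lem}\label{lem:identity}
Suppose that $U(t,L_t+\cdot)\to\Pi_{\min}$, and let $\theta=\theta(t)\to0$. Then, as $t\to\infty$,
\begin{equation}\label{eq:identity}
\begin{split}
(1+o(1))h(t)={}&\int_\R\Big(\frac{y-g(t)}T+\theta\Big)p_T(y-g(t))\,\nu(dy)\\
&-\int_0^t\Big(\frac{g(s)-g(t)}{T-s}+\theta\Big)p_{T-s}(g(s)-g(t))\,h(s)\,ds.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Multiply~\eqref{eq:duhamel} by $e^{-t}$, convolve with $p_1$, and apply $-\partial_x$. With $u=-\partial_xU$, this gives
\[
e^{-t}\int_0^\infty p_1(x-L_t-z)u(t,L_t+z)\,dz=\int_\R p_T(x-y)\,u_0(dy)-\int_0^te^{-s}p_{T-s}(x-L_s)\,ds.
\]
Put $x=\sqrt2T+\xi$, use $p_r(\sqrt2r+v)=e^{-r-\sqrt2v}p_r(v)$ in each term, and cancel the common factor $e^{-T-\sqrt2\xi}$. For all $\xi\in\R$ we obtain
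\[
h(t)\int_0^\infty p_1(g(t)+z-\xi)e^{\sqrt2z}u(t,L_t+z)\,dz=\int_\R p_T(y-\xi)\,\nu(dy)-\int_0^tp_{T-s}(g(s)-\xi)h(s)\,ds.
\]
All the Gaussian kernels have variance in $[1,T]$, so we may differentiate under the integrals. Apply $\partial_\xi+\theta$ and set $\xi=g(t)$. The right-hand side becomes that of~\eqref{eq:identity}, and the left-hand side becomes
\[
h(t)\int_0^\infty(z+\theta)p_1(z)e^{\sqrt2z}u(t,L_t+z)\,dz.
\]
By hypothesis, the probability measures $u(t,L_t+z)dz$ on $[0,\infty)$ converge weakly to $2ze^{-\sqrt2z}dz$. So the last integral tends to $\int_0^\infty2z^2p_1(z)dz=1$.
\end{proof}

If also $g(t)=o(t)$, we may take $\theta=g(t)/T$. After multiplication by $\sqrt{2\pi}\,T^{3/2}$, the identity then reads
\begin{equation}\label{eq:main}
(\sqrt{2\pi}+o(1))Z(t)=\int_\R ye^{-\frac{(y-g(t))^2}{2T}}\nu(dy)+\int_0^tK(s,t)h(s)\,ds,
\end{equation}
where
\begin{equation}\label{eq:K}
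K(s,t):=\Big(\frac sTg(t)-g(s)\Big)\Big(\frac T{T-s}\Big)^{3/2}e^{-\frac{(g(s)-g(t))^2}{2(T-s)}}.
\end{equation}

\subsection{Heaviside initial condition}

For $U^H$, convexity fixes the signs of the terms in~\eqref{eq:identity} and~\eqref{eq:main}. This is enough to give the logarithmic correction and the constant term together.

\begin{prop}\label{prop:ZH}
For the Heaviside initial condition, $Z(t)$ converges to a limit in $(0,\infty)$ as $t\to\infty$.
\end{prop}

\begin{proof}
Here $\nu=\delta_0$ and $g(0)=0$. By Proposition~\ref{prop:H}, Lemma~\ref{lem:identity} applies, and $g$ is convex with $g(t)=o(t)$. In particular $g$ is non-increasing. For $\theta=0$, the second integral in~\eqref{eq:identity} is therefore non-negative, and so
\begin{equation}\label{eq:Hupper}
h(t)\le C|g(t)|\,T^{-3/2}\quad\text{for large }t.
\end{equation}
Thus $g(t)<0$ for large $t$, and by convexity for all $t>0$.

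In~\eqref{eq:main} the first integral is zero. Moreover $K\ge0$, since $g(s)\le\frac stg(t)\le\frac sTg(t)$. Keeping only $s\in[1,2]$, where $\frac sTg(t)-g(s)\ge\frac12|g(1)|$ for large $t$, we get
\[
T^{3/2}e^{-\sqrt2|g(t)|}=Z(t)\ge C^{-1}e^{-g(t)^2/T}\quad\text{for large }t.
\]
As $g(t)^2/T=o(|g(t)|)$, this shows that $g(t)=\calO(\log t)$. By~\eqref{eq:Hupper}, $h(t)=\calO(t^{-3/2}\log t)$, and in particular $|g|h$ is integrable on $(0,\infty)$.

We can now pass to the limit in~\eqref{eq:main}. Since $g(s)\ge g(t)$, we have $K(s,t)\le|g(t)|T^{1/2}(T-s)^{-1/2}$, and so
\[
\int_{t/2}^tK(s,t)h(s)\,ds\le2T|g(t)|\,h(t/2)=\calO(t^{-1/2}\log^2t).
\]
For $s\le t/2$ we have $K(s,t)\le2^{3/2}|g(s)|$, and $K(s,t)\to|g(s)|$ for each fixed $s$. By dominated convergence,
\[
\sqrt{2\pi}\,Z(t)\to\int_0^\infty|g(s)|h(s)\,ds\in(0,\infty).\qedhere
\]
\end{proof}

\subsection{General initial conditions}

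Write $Z^H$ for the function $Z$ of the Heaviside solution. By continuity and Proposition~\ref{prop:ZH}, it is bounded away from $0$ and $\infty$ on $[0,\infty)$. For any solution, $Z/Z^H=e^{\sqrt2(L-L^H)}$ is non-decreasing by Lemma~\ref{lem:steep}(b). Therefore
\begin{equation}\label{eq:Zmono}
Z_\infty:=\lim_{t\to\infty}Z(t)\text{ exists in }(0,\infty],\qquad\text{and}\qquad Z(s)\le CZ(t)\quad\text{for }0<s\le t.
\end{equation}
This bound controls the last integral in~\eqref{eq:main}, and lets us compare $Z(t)$ with
\[
J(t):=\int_{(0,\infty)}ye^{-\frac{(y-g(t))^2}{2T}}\nu(dy).
\]

\begin{prop}\label{prop:ZJ}
Suppose that $U(t,L_t+\cdot)\to\Pi_{\min}$ and $g(t)=\calO(t^{1/3})$ as $t\to\infty$. If $Z_\infty<\infty$, then $J(t)=\calO(1)$. If $Z_\infty=\infty$, then $J(t)\sim\sqrt{2\pi}\,Z(t)$.
\end{prop}

\begin{proof}
The first integral in~\eqref{eq:main} equals $J(t)+\calO(1)$, because $|y|e^{\sqrt2y}$ is bounded for $y\le0$. We split the second integral at $t/2$.

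For $s=t-r$ with $r\in[0,t/2]$, let $\eta_t(r)=g(t-r)-g(t)$. By~\eqref{eq:Zmono}, $e^{\sqrt2\eta_t(r)}=h(s)/h(t)\le C$. Hence $|\eta_t(r)|e^{\sqrt2\eta_t(r)}$ is bounded. It tends to $0$ for each fixed $r$, by Lemma~\ref{lem:centre} with $\ell_t=L_t$. Since $|\frac sTg(t)-g(s)|\le|\eta_t(r)|+(1+r)|g(t)|/T$, dominated convergence gives
\[
\int_{t/2}^t|K(s,t)|h(s)\,ds\le Z(t)\int_0^{t/2}\bigg(\frac{|\eta_t(r)|e^{\sqrt2\eta_t(r)}}{(1+r)^{3/2}}+\frac{C|g(t)|}{T(1+r)^{1/2}}\bigg)dr=o(Z(t)).
\]

For $s\le t/2$ we have $|K(s,t)|\le2^{3/2}(|g(s)|+s|g(t)|/T)$, and $h(s)\le CZ(t)(1+s)^{-3/2}$ by~\eqref{eq:Zmono}. So for each $S\ge1$, with $C$ independent of $S$,
\[
\int_0^{t/2}|K(s,t)|h(s)\,ds\le C\int_0^S|g(s)|h(s)\,ds+CZ(t)\bigg(\int_S^\infty s^{\frac13-\frac32}ds+\frac{|g(t)|}{\sqrt T}\bigg).
\]
The integral over $(0,S]$ is finite even if $L_0=-\infty$: on this interval $g$ is bounded above, so $|g|e^{\sqrt2g}$ is bounded. Altogether, for each $S\ge1$ there is $C_S<\infty$ such that
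\[
\big|\sqrt{2\pi}\,Z(t)-J(t)\big|\le C_S+\big(CS^{-1/6}+o(1)\big)Z(t)\quad\text{as }t\to\infty.
\]
Both assertions follow.
\end{proof}

It remains to check the bound on $g$ and to evaluate $J$ under~\eqref{eq:gamma}. Recall $I(t)$ from~\eqref{eq:b}.

\begin{lem}\label{lem:J}
Suppose that~\eqref{eq:gamma} holds for some $\gamma<1/2$. Then $g(t)=o(t^{1/3})$ as $t\to\infty$. Moreover, $J(t)=\calO(1)$ if the initial mass is finite, and $J(t)\sim\sqrt2I(t)$ if it is infinite.
\end{lem}

\begin{proof}
We may assume that $\gamma>0$. Let $\delta=\gamma/(2-\gamma)<1/3$, and for $t\ge1$ let $\eps=t^{(\delta-1)/2}\le1$. For $y\ge0$ we have $y^\gamma\le\eps y+\eps^{-\gamma/(1-\gamma)}=\eps y+t^\delta$. Hence $U_0(y)\le Ce^{t^\delta-(\sqrt2-\eps)y}$ for all $y\in\R$. By~\eqref{eq:duhamel} and~\eqref{eq:mgf},
\[
1=U(t,L_t)\le e^t\,\E_{L_t}[U_0(B_t)]\le Ce^{\frac32t^\delta-(\sqrt2-\eps)g(t)},
\]
so $g(t)\le Ct^\delta$. Also $g(t)\ge-C\log T$ for $t\ge1$, by~\eqref{eq:Zmono}. This proves the first claim.

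Integration by parts gives
\[
J(t)=\int_0^\infty\Big(1+\sqrt2y-\frac{y(y-g(t))}T\Big)e^{-\frac{(y-g(t))^2}{2T}}e^{\sqrt2y}U_0(y)\,dy.
\]
We compare this with
\[
\tilde J(t):=\int_0^\infty(1+\sqrt2y)e^{-\frac{y^2}{2t}}e^{\sqrt2y}U_0(y)\,dy.
\]
For $y\le t^{2/3}$, the two integrands agree up to a factor $1+o(1)$, uniformly in $y$, because $g(t)=o(t^{1/3})$. For $y>t^{2/3}$ we have $y^2/t\ge\sqrt y$, so for large $t$ both integrands are bounded in absolute value by the integrable function $Cy^2e^{y^\gamma-\sqrt y/3}$. Thus $J(t)=(1+o(1))\tilde J(t)+o(1)$. Finally, for any $M\ge1$,
\[
0\le\tilde J(t)-\sqrt2I(t)\le\int_0^Me^{\sqrt2y}dy+\frac{I(t)}M.
\]
The remaining claims follow, since $I(t)$ is bounded for finite initial mass and tends to infinity otherwise.
\end{proof}

\section{Proof of Theorems~\ref{theo:conv} and~\ref{theo:pos}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{theo:conv}]
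$\mathbf{1\Rightarrow4.}$ By Proposition~\ref{prop:shape}, $U(t,\ell_t+\cdot)\to\Pi_{\min}$ uniformly. Lemma~\ref{lem:cross}(a) then gives $U(t+1,\ell_t+\sqrt2+\cdot)\to\Pi_{\min}$ uniformly, and Lemma~\ref{lem:centre} gives $L_{t+1}-\ell_t-\sqrt2\to0$. Condition~4 follows because $\Pi_{\min}$ is uniformly continuous.

\smallskip\noindent
$\mathbf{4\Rightarrow3.}$ By Lemma~\ref{lem:centre} with $\ell_t=L_t$, we have $L_{t+1}-L_t\to\sqrt2$. Since $L$ is continuous, $L_t/t\to\sqrt2$.

\smallskip\noindent
$\mathbf{3\Rightarrow2}$ is immediate.

\smallskip\noindent
$\mathbf{2\Rightarrow1.}$ By Markov's inequality applied to $e^{-\sqrt2B_{t-s}}$, we have $e^{t-s}\Pm_{\sqrt2t}(B_{t-s}\le L_s)\le e^{\sqrt2L_s-2s}$. So~\eqref{eq:duhamel} at $x=\sqrt2t$ and condition~2 give
\[
e^t\,\E_{\sqrt2t}[U_0(B_t)]\le1+\int_0^te^{\sqrt2L_s-2s}ds=e^{o(t)}.
\]
For $\eps\in(0,\sqrt2)$, the left-hand side is at least
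\[
e^t\,U_0(\eps t)\,\Pm_{\sqrt2t}(B_t\le\eps t)=U_0(\eps t)\,e^{(\sqrt2-\eps/2)\eps t+o(t)}.
\]
Hence $\limsup_{x\to\infty}\frac1x\log U_0(x)\le-\sqrt2+\eps/2$, and we let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:pos}]
By the implication $3\Rightarrow4$ of Theorem~\ref{theo:conv}, Proposition~\ref{prop:ZJ} applies whenever $g(t)=\calO(t^{1/3})$. In view of~\eqref{eq:LZ} and~\eqref{eq:Zmono}, parts~(a) and~(b) say that $Z_\infty$ is finite if and only if the initial mass is finite.

\smallskip\noindent
(a) Suppose that the initial mass is finite. As $x\to\infty$,
\[
(x-1)e^{\sqrt2(x-1)}U_0(x)\le\int_{x-1}^xye^{\sqrt2y}U_0(y)\,dy\to0,
\]
so~\eqref{eq:gamma} holds. By Lemma~\ref{lem:J}, $g(t)=o(t^{1/3})$ and $J(t)=\calO(1)$. Proposition~\ref{prop:ZJ} then excludes $Z_\infty=\infty$.

\smallskip\noindent
(b) Suppose that $Z_\infty<\infty$. Then $g(t)=\calO(\log t)$, so $J(t)=\calO(1)$ by Proposition~\ref{prop:ZJ}. By integration by parts and Fatou's lemma,
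\[
\int_0^\infty(1+\sqrt2y)e^{\sqrt2y}U_0(y)\,dy=\int_{(0,\infty)}y\,\nu(dy)\le\liminf_{t\to\infty}J(t)<\infty.
\]
Thus the initial mass is finite.

\smallskip\noindent
(c) For finite initial mass, $b(t)$ converges, and the claim follows from~(a). For infinite initial mass, $Z_\infty=\infty$ by~(b). Lemma~\ref{lem:J} and Proposition~\ref{prop:ZJ} then give
\[
Z(t)\sim\frac{J(t)}{\sqrt{2\pi}}\sim\frac{I(t)}{\sqrt\pi}\sim\frac{e^{\sqrt2b(t)}}{\sqrt\pi}.
\]
By~\eqref{eq:LZ}, this is the stated expansion with $a=-\frac1{\sqrt2}\log\sqrt\pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBD}
J.~Berestycki, \'E.~Brunet and B.~Derrida.
Exact solution and precise asymptotics of a Fisher-KPP type front.
\emph{J. Phys. A} 51:035204, 2018.

\bibitem{BBHR}
J.~Berestycki, \'E.~Brunet, S.~C.~Harris and M.~Roberts.
Vanishing corrections for the position in a linear model of FKPP fronts.
\emph{Comm. Math. Phys.} 349:857--893, 2017.

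\bibitem{BBP}
J.~Berestycki, \'E.~Brunet and S.~Penington.
Global existence for a free boundary problem of Fisher-KPP type.
\emph{Nonlinearity} 32:3912--3939, 2019. arXiv:1805.03702.

\bibitem{BPT}
J.~Berestycki, S.~Penington and O.~Tough.
Convergence and front position for an FKPP-type free boundary problem.
arXiv:2511.23457, 2025.

\bibitem{BT}
J.~Berestycki and O.~Tough.
Selection principle for the $N$-BBM.
arXiv:2407.05792, 2024.

\bibitem{Bramson}
M.~Bramson.
Convergence of solutions of the Kolmogorov equation to travelling waves.
\emph{Mem. Amer. Math. Soc.} 44(285), 1983.

\bibitem{BNR}
A.~Buonocore, A.~G.~Nobile and L.~M.~Ricciardi.
A new integral equation for the evaluation of first-passage-time probability densities.
\emph{Adv. in Appl. Probab.} 19:784--800, 1987.

\bibitem{DFPS}
A.~De~Masi, P.~A.~Ferrari, E.~Presutti and N.~Soprano-Loto.
Hydrodynamics of the $N$-BBM process.
In \emph{Stochastic Dynamics Out of Equilibrium}, pages 523--549. Springer, 2019.

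\bibitem{Durbin}
J.~Durbin.
Boundary-crossing probabilities for the Brownian motion and Poisson processes and techniques for computing the power of the Kolmogorov-Smirnov test.
\emph{J. Appl. Probab.} 8:431--453, 1971.

\bibitem{EW}
S.~N.~Evans and R.~J.~Williams.
Transition operators of diffusions reduce zero-crossing.
\emph{Trans. Amer. Math. Soc.} 351:1377--1389, 1999.

\bibitem{KM}
S.~Karlin and J.~McGregor.
Coincidence probabilities.
\emph{Pacific J. Math.} 9:1141--1164, 1959.

\bibitem{KPP}
A.~N.~Kolmogorov, I.~G.~Petrovskii and N.~S.~Piskunov.
\'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique.
\emph{Bull. Univ. \'Etat Moscou, S\'er. A} 1:1--25, 1937.

\bibitem{Lau}
K.-S.~Lau.
On the nonlinear diffusion equation of Kolmogorov, Petrovsky, and Piscounov.
\emph{J. Differential Equations} 59:44--70, 1985.

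\bibitem{McKean}
H.~P.~McKean.
Application of Brownian motion to the equation of Kolmogorov-Petrovskii-Piskunov.
\emph{Comm. Pure Appl. Math.} 28:323--331, 1975.

\bibitem{NRR}
J.~Nolen, J.-M.~Roquejoffre and L.~Ryzhik.
Convergence to a single wave in the Fisher-KPP equation.
\emph{Chinese Ann. Math. Ser. B} 38:629--646, 2017.

\bibitem{Peskir}
G.~Peskir.
On integral equations arising in the first-passage problem for Brownian motion.
\emph{J. Integral Equations Appl.} 14:397--423, 2002.

\end{thebibliography}

\end{document}
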